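\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\operatorname{C}}
\newcommand{\N}{\operatorname{N}}
\newcommand{\Z}{\operatorname{Z}}
\newcommand{\cohom}{\operatorname{H}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\pcore}{\mathrm{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
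\newcommand{\cM}{\mathcal{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\wt}{\widetilde}

\title{On the modular isomorphism problem\\ for blocks of $p$-solvable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $F$ be an algebraically closed field of characteristic $p\ge 5$, and let $B$ be a block over $F$ of a $p$-solvable group with fusion system $\cF$. We prove that, among such blocks, the Morita equivalence class of $B$ determines the order of $\pcore_p(\cF)$. This answers a question of Navarro and Sambale for $p\ge5$. It also determines the group $\Out_\cF(\pcore_p(\cF))$ up to isomorphism, together with its K\"ulshammer--Puig class. For a $p$-solvable group $G$ with $\pcore_{p'}(G)=1$ we show that the algebra $FG$ determines the isomorphism type of $G/\Phi(\pcore_p(G))$. In particular, the $p$-length of a $p$-solvable group is an invariant of its modular group algebra.
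\end{abstract}

\noindent\textbf{Keywords:} modular isomorphism problem, Morita equivalence, $p$-solvable groups, fusion systems\\
\textbf{AMS classification:} 20C05, 20C20, 20J06

\section{Introduction}

The \emph{modular isomorphism problem} is part of a wider question: how much of a finite group, or of the local structure of a block, can be recovered from its modules in characteristic $p$? For $2$-groups the original problem has a negative answer by Garc\'ia-Lucas, Margolis and del R\'io~\cite{GMR}, and for odd $p$ it is open (see \cite{Tuzzolo}). Beyond $p$-groups there is a more basic difficulty. It is not clear that the algebra can tell the largest normal $p$-subgroup apart from the rest of the group. Navarro and Sambale~\cite[Question~3.6]{NS} formulated this as follows. Throughout, $F$ is an algebraically closed field of characteristic $p$.

\begin{Question}\label{Q}
Suppose that $\cF$ is the fusion system of a block $B$ over $F$ of a $p$-solvable group. Is $\lvert\pcore_p(\cF)\rvert$ an invariant of the Morita equivalence class of $B$?
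\end{Question}

By the reductions of Fong and K\"ulshammer (see \cite{Kuelshammer} and \cite[Proposition~3.1]{NS}), $B$ is Morita equivalent to a block $FGe$, where $G$ is $p$-solvable, $Z:=\pcore_{p'}(G)$ is central and $e$ is a primitive idempotent of $FZ$. We call such a block \emph{reduced}. The reductions preserve the defect group and the fusion system. With $P:=\pcore_p(G)$ one has
\[\pcore_p(\cF)=P,\qquad\Out_\cF(P)\cong G/PZ.\]
The quotient $F[G/P]e$ is a twisted group algebra of $G/PZ$. Its class in $\cohom^2(G/PZ,F^\times)$ is the K\"ulshammer--Puig class at $P$.

The following was known in the direction of Question~\ref{Q}:
\begin{itemize}
\item The algebra $FG$ detects whether $G$ has a \emph{normal Sylow} $p$-subgroup, and whether $G$ has \emph{$p$-length at most one} (see \cite{Hanaki} and \cite[Proposition~2.6]{NS}).
\item For $p$-solvable $G$ it detects whether the Sylow $p$-subgroups are \emph{abelian} \cite[Theorem~3.4]{NS}.
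\item Morita equivalent blocks of $p$-solvable groups have proportional \emph{Brauer character degrees} \cite[Proposition~3.2]{NS}.
\item For blocks with \emph{normal defect group}, the orders of the Jennings subgroups of the defect group are Morita invariants \cite[Proposition~2.7]{NS}.
\end{itemize}
Much more is known over $p$-adic rings. There the $\mathrm{F}^*$-theorem of Roggenkamp and Scott gives strong rigidity for groups with a self-centralizing normal $p$-subgroup (see \cite{HK,Hertweck}). Its proof rests on permutation lattices in characteristic $0$.

We show that for $p\ge5$ everything above $P$ is rigid in characteristic $p$ as well. Morita equivalent blocks of $p$-solvable groups have the same $\lvert\pcore_p(\cF)\rvert$, \emph{isomorphic} groups $\Out_\cF(\pcore_p(\cF))$ and corresponding K\"ulshammer--Puig classes (Theorem~\ref{blocks}). There is no restriction on the defect groups or on the $p$-length. For principal blocks we get one layer more, and only one of the two groups has to be $p$-solvable. If $G$ is $p$-solvable, $\pcore_{p'}(G)=1=\pcore_{p'}(H)$ and the principal blocks of $FG$ and $FH$ are isomorphic, then
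\[G/\Phi(\pcore_p(G))\cong H/\Phi(\pcore_p(H))\]
(Theorem~\ref{principal}). Hence the modular group algebra of any $p$-solvable group $G$ determines the group $G/\pcore_{p'p}(G)$ and the $p$-length of $G$. We do not determine the isomorphism type of $P$ itself, which would include the modular isomorphism problem. The primes $2$ and $3$ also remain open.

In Section~2 we recover the dimension of a module from the prime ideals of its cohomology ring. This turns Morita equivalences of reduced blocks into isomorphisms and matches certain elementary abelian subgroups of the two groups. In Section~3 we use Hochschild cohomology to show that matching subgroups generate the same ideal. In Section~4 we extract commuting operators from the associated graded algebra, and their eigenspaces provide the group isomorphism. The main theorems are deduced in Section~5.

\section{Cohomology rings of modules}

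From now on let $p\ge5$. Modules are finite-dimensional and Morita equivalences are $F$-linear. The main theorems are trivial in defect zero, so we assume that the ambient groups have order divisible by $p$. We write $J(A)$ for the Jacobson radical of an algebra $A$. For transfers, norms and finite generation in group cohomology we refer to \cite{Evens}.

Let $\cM(G)$ be the set of elementary abelian $p$-subgroups of $G$ which are maximal under inclusion. For $E\in\cM(G)$ let $S(E)$ be the quotient of $\cohom^*(E,F)$ by its nilradical. This is a polynomial ring generated by Bocksteins, and we denote its field of fractions by $L(E)$. If $E$ acts trivially on an $FG$-module $X$, then restriction gives a map
\[\rho_E:\cohom^*(G,X)\to\cohom^*(E,F)\otimes X\to S(E)\otimes X,\]
which is natural in $X$. For $X=\End_F(U)$ it is a ring homomorphism defined on $\Ext^*_{FG}(U,U)$.

Our first lemma is a form of the transfer argument behind Quillen's stratification. Let $C:=\C_G(E)$ and $W:=\N_G(E)/C$. Let $\fa_E$ be the set of homogeneous classes of even degree in $\cohom^*(C,F)$ which vanish on every subgroup of $C$ not containing $E$. For an $FG$-module $X$, $a\in\fa_E$ and $x\in X^C$ we put
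\[\tau(a,x):=\Tr_C^G(a\otimes x)\in\cohom^*(G,X).\]

\begin{Lemma}\label{transfer}
Let $E\in\cM(G)$ and $x\in X^C$.
\begin{enumerate}[(i)]
\item The restriction of $\tau(a,x)$ to $C$ is $\sum_{w\in W}w(a)\otimes wx$. Its restriction to a member of $\cM(G)$ which is not conjugate to $E$ is zero.
\item If $E$ acts trivially on $X$, then $1\otimes x$ is an $L(E)$-linear combination of the elements $\rho_E(\tau(a,x))$ with $a\in\fa_E$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In the Mackey formula for the restriction to a subgroup $H$, the term of $g\in G$ vanishes unless $gEg^{-1}\le H$. For $H=C$ this forces $g\in\N_G(E)$ by the maximality of $E$. For $H\in\cM(G)$ it forces $H=gEg^{-1}$. This proves (i).

Let $R$ be the image of the even part of $\cohom^*(C,F)$ in $S(E)$, and write $\overline a$ for the image of $a$. If $v\in\cohom^2(E,F)$, then the Evens norm of $1+v$ from $E$ to $C$ restricts to $(1+v)^{|C:E|}$. So $R$ contains the $|C:E|_p$-th power of every generator of $S(E)$, and $W$ acts faithfully on $R$. The product of the Bocksteins of all non-zero elements of $\Hom(E,\FF_p)$ vanishes on the proper subgroups of $E$. Hence its norm $a_0$ lies in $\fa_E$, and $\overline{a_0}\ne0$. By Dedekind's lemma the vectors $(w(r))_{w\in W}$ with $r\in R$ span $L(E)^{|W|}$. Multiplying by $a_0$, we see that the vectors $(w(\overline a))_{w\in W}$ with $a\in\fa_E$ span this space too. Now (ii) follows from (i).
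\end{proof}

If $x_1,\ldots,x_r$ is a basis of $E$ and $0\ne\alpha=\sum a_i(x_i-1)$ with $a_i\in F$, then $F[\alpha]\cong F[t]/(t^p)$ is called a \emph{shifted subalgebra} of $FE$. We use the following theorem of Carlson (see \cite[Section~10]{Carlson83} and \cite{Carlson85}).

\begin{Theorem}[Carlson]\label{carlson}
A homogeneous element of $\Ext^*_{FG}(U,U)$ is nilpotent if and only if its restrictions to the shifted subalgebras of $FE$ are nilpotent for all $E\in\cM(G)$.
\end{Theorem}

The ring $\cE:=\Ext^*_{FG}(U,U)$ is a finite module over a finitely generated central subalgebra. For a prime ideal $\fP$, the ring $\cE/\fP$ is therefore an order in a central simple algebra, whose degree we call the \emph{degree} of $\fP$. By the Amitsur--Levitzki theorem, it is at most $m$ if and only if $\cE/\fP$ satisfies the standard identity $s_{2m}$ (where $s_0:=1$). The next result is close to Carlson's study of the simple $\cE$-modules in \cite{Carlson85}.

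\begin{Proposition}\label{primes}
Let $U$ be an $FG$-module of dimension $d\ge1$. Let $\cM_U$ be the set of those $E\in\cM(G)$ for which $\C_G(E)$ acts on $U$ by scalars. For $E\in\cM_U$ let $\fP_E$ be the kernel of $\rho_E$ on $\cE=\Ext^*_{FG}(U,U)$.
\begin{enumerate}[(i)]
\item Each $\fP_E$ is a prime ideal of degree $d$.
\item Every prime ideal of $\cE$ has degree at most $d$. If equality holds, then it contains $\fP_E$ for some $E\in\cM_U$.
\item If $E,E_1\in\cM_U$ and $\fP_{E_1}\subseteq\fP_E$, then $\fP_{E_1}=\fP_E$.
\end{enumerate}
\end{Proposition}
\begin{proof}
If $E\in\cM_U$, then $\C_G(E)$ acts trivially on $\End_F(U)$. By Lemma~\ref{transfer}, $\rho_E(\cE)$ spans the matrix algebra $L(E)\otimes\End_F(U)$ over $L(E)$. This gives (i). Conjugate subgroups yield the same prime. If $E_1$ is not conjugate to $E$, then a suitable $\tau(a,\mathrm{id})$ lies in $\fP_{E_1}\setminus\fP_E$. This gives (iii).

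For (ii) let $T_m$ be the graded ideal of $\cE$ generated by the values of $s_{2m}$. Let $E\in\cM(G)$, let $F[\alpha]$ be a shifted subalgebra of $FE$, and put $\Gamma:=\Ext^*_{F[\alpha]}(U,U)$. The radical of $\Gamma$ is nilpotent. Suppose that $\alpha$ has $m$ Jordan blocks on $U$. The cohomology ring of a single Jordan block is generated by central elements and at most one further element, of degree $1$. So it is commutative. Consequently, each of the $m$ projections onto the Jordan blocks has rank at most $1$ on every simple $\Gamma$-module. Thus $T_m$ restricts into $J(\Gamma)$. In particular $T_d$ does, and so does $T_{d-1}$ if $m<d$.

Now let $m=d$ and $E\notin\cM_U$. Then $\Gamma/J(\Gamma)$ is a polynomial ring $\End_F(U)[v]$. Since $C=\C_G(E)$ centralizes $\alpha$, the image of $\cE$ lies in $\End_{FC}(U)[v]$. Here $\End_{FC}(U)$ is a proper subalgebra of $\End_F(U)$, so its simple modules have dimension less than $d$. Again the elements of $T_{d-1}$ have nilpotent restrictions to $F[\alpha]$.

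For $E\in\cM_U$ the elements of $\fP_E$ have nilpotent restrictions to $E$. By Theorem~\ref{carlson}, all homogeneous elements of the graded ideals
\[T_d\qquad\text{and}\qquad T_{d-1}\cap\bigcap_{E\in\cM_U}\fP_E\]
are nilpotent. A semigroup of nilpotent matrices is nilpotent by Levitzki's theorem. Hence both ideals lie in every prime ideal of $\cE$, and (ii) follows.
\end{proof}

\section{A canonical ideal}

In this section and the next, $G$ is any finite group, $Z$ is a central $p'$-subgroup, $e$ is a primitive idempotent of $FZ$, and
\[A:=FGe,\qquad P:=\pcore_p(G).\]
We write $g$ for $ge$. A transversal for $Z$ in $G$ is a basis of $A$. For a normal $p$-subgroup $K$ let $I(K):=J(FK)A$, so that $A/I(K)\cong F[G/K]e$. We will often use that a normal subgroup of $G$ whose $p$-regular elements lie in $Z$ is contained in $PZ=P\times Z$.

We call $E\in\cM(G)$ \emph{admissible} if $\C_G(E)\le PZ$. Let $U$ be the direct sum of a set of representatives of the simple $A$-modules, and let $\cE:=\Ext_A^*(U,U)$.

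\begin{Lemma}\label{scalars}
The admissible subgroups of $G$ are precisely the members of $\cM_U$.
\end{Lemma}
\begin{proof}
The elements acting on $U$ by scalars form a normal subgroup containing $PZ$. If a $p$-regular element $x$ acts as $\mu\in F$, then $x-\mu\in J(A)$ is both nilpotent and semisimple. So $x=\mu$ in $A$, and $x\in Z$. Hence this normal subgroup is $PZ$.
\end{proof}

\begin{Lemma}\label{classes}
Let $Q$ be a $p$-group and $E\le\Z(Q)$ such that every element of order $p$ of $Q$ lies in $E$. Then the sum of every non-central conjugacy class of $Q$ lies in $J(FE)FQ$.
\end{Lemma}
\begin{proof}
Let $x\in Q\setminus\Z(Q)$. Choose $y\in\N_Q(\C_Q(x))\setminus\C_Q(x)$ with $y^p\in\C_Q(x)$. We write $Y:=\Z(\C_Q(x))$ additively. Then $y$ induces an automorphism $1+\psi$ of order $p$ on $Y$, and $\psi(x)\ne0$. Since $\psi$ annihilates the elements of order $p$, it strictly lowers the order of every non-zero element. Expanding $(1+\psi)^p=1$ gives $pu\psi=-\psi^p$ for an automorphism $u$ of $Y$. If $\psi(x)$ had order $p^a\ge p^2$, then $pu\psi(x)$ would have order $p^{a-1}$, while the order of $\psi^p(x)$ would be at most $p^{a-2}$. Hence $z:=[x,y]$ has order $p$, and $z\in E$. The class of $x$ is stable under multiplication by $z$, so its sum is a multiple of $1+z+\ldots+z^{p-1}\in J(FE)$.
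\end{proof}

For every $A$-bimodule $X$ we have $\HH^*(A,X)=\cohom^*(G,X)$, where $G$ acts by conjugation. For $X=A$ this is an identification of rings (see \cite{SW}). If $M$ is an $A$-module and $\eta\in\HH^*(A)$, then the map $A\to\End_F(M)$ sends $\eta$ to a class $\eta_M\in\Ext_A^*(M,M)$. It is central when $\eta$ has even degree.

\begin{Lemma}\label{values}
Let $E$ be admissible with normal closure $K$ in $G$, and let $\eta\in\HH^*(A)$.
\begin{enumerate}[(i)]
\item If $\eta^p=0$, then the image of $\eta$ in $\cohom^*(G,A/I(K))$ is annihilated by $\rho_E$.
\item If $\eta_U\notin\fP_E$, then $\rho_E(\eta_M)$ is invertible in $L(E)\otimes\End_F(M)$ for every $A/I(K)$-module $M$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We have $C:=\C_G(E)=Q\times Z$ with $Q\le P$, and $E$ contains all elements of order $p$ of $Q$. As a $C$-module, $A=FQ\oplus A_1$ where $A_1$ is spanned by $G\setminus C$. Since $E$ has no fixed point on $G\setminus C$, the space $\cohom^*(E,A_1)$ is spanned by transfers from proper subgroups of $E$. With trivial coefficients all such transfers vanish. Thus $\cohom^*(E,A_1)$ is the ideal of $\cohom^*(E,A)$ spanned by all proper transfers, and it maps to zero in $\cohom^*(E,A/I(K))$. Restricting to $E$ and factoring out this ideal, we obtain a ring homomorphism
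\[\nu:\HH^*(A)\to(S(E)\otimes FQ)^C=S(E)\otimes\Z(FQ).\]
The image of $\eta$ in $S(E)\otimes A/I(K)$ is $\nu(\eta)$ modulo $I(K)$.

(i) The non-central class sums span an ideal of $\Z(FQ)$, which lies in $I(K)$ by Lemma~\ref{classes}. Modulo this ideal write $\nu(\eta)\equiv\sum_{z\in\Z(Q)}s_z\otimes z$. Then $\sum s_z^p\otimes z^p=0$. The fibers of $z\mapsto z^p$ on $\Z(Q)$ are the cosets of $E$, and $S(E)$ is a domain. So the $s_z$ sum to zero over each coset of $E$. It follows that $\nu(\eta)\in S(E)\otimes I(K)$.

(ii) Write $\nu(\eta)=s\otimes 1+n$ with $n\in S(E)\otimes J(FQ)$. As $Q$ acts trivially on $U$, we have $\rho_E(\eta_U)=s\otimes\mathrm{id}$. Hence $s\ne0$. Now $\rho_E(\eta_M)$ is the action of $\nu(\eta)$ on $M$, and $n$ is nilpotent.
\end{proof}

Suppose now that the same algebra has a second description $A=F\wt G\wt e$ of the above kind. All objects attached to it are marked with a tilde.

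\begin{Proposition}\label{ideal}
Let $E$ be an admissible subgroup of $G$. Then $\wt G$ has an admissible subgroup $\wt E$ with $\fP_E=\fP_{\wt E}$. The normal closures $K$ of $E$ in $G$ and $\wt K$ of $\wt E$ in $\wt G$ satisfy $I(K)=I(\wt K)$.
\end{Proposition}
\begin{proof}
By Proposition~\ref{primes} and Lemma~\ref{scalars}, applied to both groups, there are admissible subgroups $\wt E\le\wt G$ and $E_1\le G$ such that $\fP_E\supseteq\fP_{\wt E}\supseteq\fP_{E_1}$. Part (iii) of that proposition gives $\fP_E=\fP_{\wt E}$.

Put
\[\fb:=I(K)+I(\wt K),\qquad\fc:=I(K)+J(A)\fb+\fb J(A),\qquad X:=\fb/\fc.\]
The bimodule $X$ is a direct sum of bimodules $\Hom_F(S_1,S_2)$ with simple $A$-modules $S_i$. So $\HH^*(A,X)$ is a direct sum of components $\Ext_A^*(S_1,S_2)$ of $\cE$. Since $\fP_E=\fP_{\wt E}$, the maps $\rho_E$ and $\rho_{\wt E}$ have the same kernel on $\HH^*(A,X)$.

We construct classes by transfer in $\wt G$. By Lemma~\ref{transfer} there is $b\in\fa_{\wt E}$ such that $\zeta:=\tau(b,1)\in\cohom^*(\wt G,F)$ satisfies $\rho_{\wt E}(\zeta)\ne0$. For $x\in\wt E$ and $a\in\fa_{\wt E}$ consider
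\[\xi:=\tau(a,x-1)\in\cohom^*(\wt G,\fb)=\HH^*(A,\fb),\]
and let $\xi_0$ be its image in $\HH^*(A)$. By Lemma~\ref{transfer}(i), the restriction of $\xi_0$ to $\wt C:=\C_{\wt G}(\wt E)$ is a sum of commuting elements $w(a)\otimes(wxw^{-1}-1)$, each of which has $p$-th power zero. Therefore
\[\zeta\xi_0^p=\Tr_{\wt C}^{\wt G}\bigl(b\cdot\mathrm{res}_{\wt C}(\xi_0)^p\bigr)=0\]
and $(\zeta\xi_0)^p=0$. Now we apply Lemma~\ref{values}(i) to the group $G$. It shows that the image of $\zeta\xi$ in
\[S(E)\otimes\fb/I(K)\subseteq S(E)\otimes A/I(K)\]
is zero. Hence its image in $S(E)\otimes X$ is zero, and then so is its image in $S(\wt E)\otimes X$. We may cancel the factor $\rho_{\wt E}(\zeta)$. As $a$ was arbitrary, Lemma~\ref{transfer}(ii) yields $x-1\in\fc$.

The elements $x-1$ with $x\in\wt E$ generate the ideal $I(\wt K)$. Thus $\fb=\fc$, and Nakayama's lemma gives $\fb=I(K)$. By symmetry, $\fb=I(\wt K)$.
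\end{proof}

\section{Recovering the quotient group}

We keep the notation of Proposition~\ref{ideal} and assume in addition that $E\unlhd P$. No such assumption is made on $\wt E$. Let
\[I:=I(K)=I(\wt K),\qquad M:=A/I,\qquad V:=J(FK)/J(FK)^2\cong F\otimes_{\FF_p}K/\Phi(K),\]
and define $\wt V$ in the same way. A $p$-regular element of $\C_G(V)$ centralizes $K$, hence $E$, and so it lies in $Z$. The same holds in $\wt G$. Therefore
\begin{equation}\label{faithful}
\C_G(V)\le PZ,\qquad\C_{\wt G}(\wt V)\le\wt P\wt Z.
\end{equation}

Let $\gr A:=\bigoplus I^n/I^{n+1}$, and let $\gr FK$ and $\gr F\wt K$ be the graded algebras of the radical filtrations. Since $A$ is free over $FK$ and over $F\wt K$, multiplication gives isomorphisms
\[\gr FK\otimes M\cong\gr A\cong M\otimes\gr F\wt K.\]
In particular, $V\otimes M=I/I^2=M\otimes\wt V$. For $v\in I/I^2$ and a linear form $\lambda$ on $\wt V$ we define
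\[\theta_\lambda(v)\in\End_F(M),\qquad\theta_\lambda(v)(m):=(\mathrm{id}\otimes\lambda)(vm).\]
The group $G\times\wt G$ acts on $M$ by $(g,h)m=gmh^{-1}$, and
\begin{equation}\label{equivariant}
(g,h)\,\theta_\lambda(v)\,(g,h)^{-1}=\theta_{h\lambda}(gvg^{-1}).
\end{equation}
Let $V_E$ be the image of $J(FE)$ in $V$, and let $\mathcal V$ be the union of the $G$-conjugates of $V_E$.

\begin{Lemma}\label{commute}
For $u\in\mathcal V$ the operator $\theta_\lambda(u)^p$ is additive in $\lambda$. It commutes with $\theta_\mu(v)$ for all $v\in V$ and all linear forms $\mu$ on $\wt V$.
\end{Lemma}
\begin{proof}
By \eqref{equivariant} we may assume that $u\in V_E$. For $x\in E$ and $y\in K$ we have
\[(x-1)(y-1)-(y-1)(x-1)\equiv x^{-1}y^{-1}xy-1\pmod{J(FK)^3}.\]
Since $E\unlhd K$, the ring commutator $[u,v]\in\gr FK$ is therefore represented by an element of $FE$. As $E$ is elementary abelian, we get
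\begin{equation}\label{engel}
u^p=0\qquad\text{and}\qquad[u,[u,v]]=0\qquad\text{in }\gr FK.
\end{equation}

Let $t_1,\ldots,t_n$ be a basis of $\wt V$, and write $\theta_1,\ldots,\theta_n$ for the maps $\theta_\lambda$ of the dual basis. Left multiplication on $\gr A$ is linear over $\gr F\wt K$ acting on the right. Combining it with $\wt K\to\wt K/\Phi(\wt K)$, we obtain algebra homomorphisms
\[\gr FK\to\End_F(M)\otimes\gr F\wt K\to\End_F(M)[t_1,\ldots,t_n]/(t_1^p,\ldots,t_n^p).\]
The image of $v\in V$ is the residue class of $\ell(v):=\sum_j\theta_j(v)t_j$.

We now compute in the polynomial ring $\End_F(M)[t_1,\ldots,t_n]$ itself. By \eqref{engel}, the homogeneous polynomials $\ell(u)^p$ and $[\ell(u),[\ell(u),\ell(v)]]$ lie in $(t_1^p,\ldots,t_n^p)$. Their degrees are $p$ and $3<p$. Hence
\begin{equation}\label{power}
\ell(u)^p=\sum_j\theta_j(u)^pt_j^p\qquad\text{and}\qquad[\ell(u),[\ell(u),\ell(v)]]=0.
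\end{equation}
It follows that
\[\sum_{i,j}[\theta_j(u)^p,\theta_i(v)]\,t_j^pt_i=[\ell(u)^p,\ell(v)]=(\operatorname{ad}\ell(u))^p(\ell(v))=0.\]
The monomials $t_j^pt_i$ are distinct, so $\theta_j(u)^p$ commutes with $\theta_i(v)$ for all $i,j$. Substituting $\lambda(t_j)$ for $t_j$ in \eqref{power} gives $\theta_\lambda(u)^p=\sum_j\lambda(t_j)^p\theta_j(u)^p$. Both claims follow.
\end{proof}

Next we show that these operators have enough non-zero eigenvalues. We regard a homomorphism $\lambda:\wt K\to\FF_p$ as the linear form $y-1\mapsto\lambda(y)$ on $\wt V$.

\begin{Lemma}\label{nonnil}
For every $0\ne\lambda\in\Hom(\wt K,\FF_p)$ there is $u\in V_E$ such that $\theta_\lambda(u)$ is not nilpotent.
\end{Lemma}
\begin{proof}
Let $y\in\wt K$ act on $T:=F[t]/(t^p)$ by multiplication with $(1+t)^{\lambda(y)}$. The $A$-module $Y:=A\otimes_{F\wt K}T$ is free over $T$, and $Y/tY=M$. Let $\beta\in\Ext^2_A(M,M)$ be the class of
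\[0\to M\xrightarrow{t^{p-1}}Y\xrightarrow{\ t\ }Y\to M\to0.\]
Let $F[\alpha]$ be a shifted subalgebra of $FE$ or of $F\wt E$, and let $\overline\alpha$ be the image of $\alpha$ in $I/I^2$. Then $\alpha$ annihilates $M$. It acts on $Y$ as $t\psi$, where $\psi$ is a $T$-linear map inducing $\theta_\lambda(\overline\alpha)$ on $M$. Choose a linear section $m\mapsto\widehat m$ of $Y\to M$. A chain map from the resolution
\[\cdots\to F[\alpha]\otimes M\xrightarrow{\alpha^{p-1}}F[\alpha]\otimes M\xrightarrow{\ \alpha\ }F[\alpha]\otimes M\to M\to0\]
to the above sequence is given in degrees $0$, $1$ and $2$ by sending $1\otimes m$ to $\widehat m$, $\psi(\widehat m)$ and $\theta_\lambda(\overline\alpha)^p(m)$. Indeed, $\alpha^{p-1}\psi=t^{p-1}\psi^p$. So the restriction of $\beta$ to $F[\alpha]$ is $\theta_\lambda(\overline\alpha)^p$ times the polynomial generator of degree $2$. It is nilpotent if and only if $\theta_\lambda(\overline\alpha)$ is nilpotent.

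For $\alpha=x-1$ with $1\ne x\in\wt E$ and for $h\in\wt G$ we have $\theta_\lambda(\overline\alpha)(h)=\lambda(h^{-1}xh)h$. The conjugates of $\wt E$ generate $\wt K$, so one of these eigenvalues is non-zero. Hence $\rho_{\wt E}(\beta)$ is not nilpotent.

By Lemma~\ref{transfer} we may choose $\zeta=\tau(a,1)\in\cohom^*(G,F)$ with $a\in\fa_E$ and $\rho_E(\zeta)\ne0$. We view $\zeta$ in $\HH^*(A)$. Then $\zeta_U\notin\fP_E=\fP_{\wt E}$, and $\rho_{\wt E}(\zeta_M)$ is invertible by Lemma~\ref{values}(ii). As $\zeta_M$ is central, $\zeta_M\beta$ is not nilpotent. On the other hand, $\zeta$ vanishes on every member of $\cM(G)$ which is not conjugate to $E$. By Theorem~\ref{carlson}, $\beta$ has a non-nilpotent restriction to some shifted subalgebra $F[\alpha]$ of $FE$. We take $u:=\overline\alpha$.
\end{proof}

\begin{Theorem}\label{main}
Let $A=FGe=F\wt G\wt e$, and suppose that $G$ has an admissible subgroup which is normal in $P$. Then $I(P)=I(\wt P)$. Moreover, there exist a unit $m\in A$ and an isomorphism $\sigma:\wt G/\wt P\wt Z\to G/PZ$ such that
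\[mhm^{-1}\in F^\times g+I(P)\]
whenever $g\in G$, $h\in\wt G$ and $\sigma(h\wt P\wt Z)=gPZ$.
\end{Theorem}
\begin{proof}
By Lemma~\ref{commute}, the operators $\theta_\lambda(u)^p$ with $u\in\mathcal V$ commute with each other. Let $\Omega$ be the set of their non-zero simultaneous generalized eigenspaces on $M$. Then $M$ is the direct sum of the members of $\Omega$, and each of them is stable under all $\theta_\mu(v)$ with $v\in V$. By \eqref{equivariant}, $G\times\wt G$ permutes $\Omega$.

\emph{Step 1: Both $G$ and $\wt G$ are transitive on $\Omega$.}
A partition of $\Omega$ into two subsets gives a decomposition $M=M_1\oplus M_2$ with $VM_i\subseteq M_i\wt V$ in $I/I^2$. Since
\[VM_1\oplus VM_2=I/I^2=M_1\wt V\oplus M_2\wt V,\]
we have $VM_i=M_i\wt V$. Suppose that the two subsets are $G$-stable. Then the $M_i$ are left ideals of the algebra $M$, say $M_1=Mf$ and $M_2=M(1-f)$ for an idempotent $f$. It follows that $f\wt V(1-f)=0=(1-f)\wt Vf$. So $f$ commutes with $\wt V$. Write $f=\sum a_hh$, where $h$ runs through a transversal for $\wt K\wt Z$ in $\wt G$. For $v\in\wt V$ we obtain
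\[\sum a_hh\otimes(v-h^{-1}vh)=0\quad\text{in }M\otimes\wt V.\]
Thus $a_h=0$ unless $h\in\C_{\wt G}(\wt V)$. By \eqref{faithful}, $f$ lies in the image of the local algebra $F\wt P$, and $f\in\{0,1\}$. Hence $G$ is transitive. If the two subsets are $\wt G$-stable, then $M_1=fM$ and $M_2=(1-f)M$. Now $f$ commutes with $V$, and $f\in\{0,1\}$ in the same way.

\emph{Step 2: The isomorphism.}
Fix $M_0\in\Omega$ with stabilizer $\Delta\le G\times\wt G$. Let $N$ and $\wt N$ be the stabilizers of $M_0$ in $G$ and $\wt G$. They contain $KZ$ and $\wt K\wt Z$ respectively. By Step~1, $\Delta$ projects onto both factors. By Goursat's lemma, $N\unlhd G$, $\wt N\unlhd\wt G$, and $\Delta$ defines an isomorphism $\wt G/\wt N\to G/N$. In particular, $\wt N$ fixes every member of $\Omega$.

Let $h\in\wt N$, $\mu\in\Hom(\wt K,\FF_p)$ and $\lambda:=h\mu-\mu$. For $u\in V_E$, Lemma~\ref{commute} and \eqref{equivariant} give
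\[\theta_\lambda(u)^p=(1,h)\,\theta_\mu(u)^p\,(1,h)^{-1}-\theta_\mu(u)^p.\]
The two terms on the right commute, and on each member of $\Omega$ they have the same single eigenvalue. So $\theta_\lambda(u)$ is nilpotent for every $u\in V_E$. By Lemma~\ref{nonnil}, $\lambda=0$. Hence $\wt N$ centralizes $\wt V$, and $\wt N\le\wt P\wt Z$ by \eqref{faithful}.

Since $|G:Z|=\dim A=|\wt G:\wt Z|$, the index $|N:Z|=|\wt N:\wt Z|$ is a power of $p$. Therefore $N\le PZ$. Our isomorphism maps $\wt P\wt Z/\wt N=\pcore_p(\wt G/\wt N)$ onto $\pcore_p(G/N)=PZ/N$. It induces an isomorphism $\sigma:\wt G/\wt P\wt Z\to G/PZ$.

\emph{Step 3: The unit.}
Let $R$ be the image of $FN$ in $M$. This is a local algebra contained in the image of $FP$, and
\[\dim R=|N:KZ|=\dim M/|\Omega|=\dim M_0.\]
As $M_0$ is a direct summand of the free left $R$-module $M$, we have $M_0=Rm$ for some $m$. Then $Mm=\sum_{g\in G}gM_0=M$, so $m$ is a unit of $M$. For $(g,h)\in\Delta$ we have $gmh^{-1}=rm$ with a unit $r\in R$. That is, $mhm^{-1}=r^{-1}g$ in $M$. We lift $m$ to a unit of $A$. Since $r$ is a non-zero scalar modulo $I(P)$, we obtain the displayed formula of the theorem. For $h\in\wt P$ it shows that $h$ is a scalar modulo $I(P)$, and this scalar must be $1$. Thus $I(\wt P)\subseteq I(P)$. Both ideals have codimension $|G:PZ|$, so they are equal.
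\end{proof}

\section{Blocks of $p$-solvable groups}

It remains to produce admissible subgroups. This needs only classical group theory.

\begin{Lemma}\label{exists}
Let $G$ be $p$-solvable such that $Z:=\pcore_{p'}(G)$ is central. Then $G$ has an admissible subgroup which is normal in $P=\pcore_p(G)$.
\end{Lemma}
\begin{proof}
We have $\C_G(P)\le PZ$ by the Hall--Higman lemma. Let $D$ be a Sylow $p$-subgroup of $G$, let $E$ be maximal among the elementary abelian normal subgroups of $D$, and put $Q:=\C_D(E)\unlhd D$. By Alperin~\cite{Alperin}, every element of order $p$ of $Q$ lies in $E$. Since $Q$ is a Sylow $p$-subgroup of $\C_G(E)$, it follows that $E\in\cM(G)$.

By a theorem of Thompson, $P$ has a characteristic subgroup $T$ of exponent $p$ on which every non-trivial $p'$-automorphism of $P$ acts non-trivially \cite[Theorem~5.3.13]{Gorenstein}. Let $Y$ be the direct sum of the factors of a $G$-chief series of $T$. A $p$-regular element which is trivial on $Y$ centralizes $T$, hence $P$, and so it lies in $Z$. Thus $Y$ is a faithful module for $G/PZ$, and $\pcore_p(G/PZ)=1$. By \cite[Theorem~B]{HallHigman}, the minimal polynomial on $Y$ of a non-trivial $p$-element of $G/PZ$ has degree at least $p-1>2$. However, $[T,Q]\le T\cap Q\le E$ and so $[T,Q,Q]=1$. We conclude that $Q\le P$. In particular, $E\unlhd P$, and $Q=\C_P(E)$ is normal in $\C_G(E)$.

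Finally, let $x\in\C_G(E)$ be $p$-regular. Then $[P,x]\le\C_P(E)=Q$. Since $x$ fixes all elements of order $p$ of $Q$, it centralizes $Q$ \cite[Theorem~5.3.10]{Gorenstein}. By coprime action $x$ centralizes $P$, and so $x\in Z$. Hence $\C_G(E)=Q\times Z$.
\end{proof}

\begin{Theorem}\label{blocks}
Let $p\ge5$, and let $B$ and $\wt B$ be Morita equivalent blocks over $F$ of $p$-solvable groups, with fusion systems $\cF$ and $\wt\cF$. Put $P:=\pcore_p(\cF)$ and $\wt P:=\pcore_p(\wt\cF)$. Then the following holds:
\begin{enumerate}[(i)]
\item $|P|=|\wt P|$. More precisely, corresponding Jennings subgroups of $P$ and $\wt P$ have the same order.
\item There is an isomorphism $\Out_\cF(P)\cong\Out_{\wt\cF}(\wt P)$ which identifies the K\"ulshammer--Puig classes.
\item If $B$ and $\wt B$ are reduced, then they are isomorphic as algebras, and every isomorphism between them maps $J(FP)B$ onto $J(F\wt P)\wt B$.
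\end{enumerate}
\end{Theorem}
\begin{proof}
We may assume that $B=FGe$ and $\wt B=F\wt G\wt e$ are reduced. By Lemma~\ref{exists}, both groups have admissible subgroups. Let $S$ and $\wt S$ be simple modules which correspond under the Morita equivalence. Their cohomology rings are isomorphic. Since $PZ$ acts on $S$ by scalars, Proposition~\ref{primes} shows that $\dim S$ is the largest degree of a prime ideal of $\Ext^*_B(S,S)$. The same holds for $\wt S$, and so $\dim S=\dim\wt S$. These dimensions are the multiplicities of the projective indecomposable modules in the regular modules. Hence the equivalence maps the regular module to the regular module, and $B\cong\wt B$.

We identify the two algebras along any isomorphism and apply Theorem~\ref{main}. This gives (iii). After conjugation with $m$, the algebra $B/I(P)$ has the same grading as a twisted group algebra of $G/PZ$ and of $\wt G/\wt P\wt Z$. This gives (ii). Finally,
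\[\dim I(P)^n/I(P)^{n+1}=|G:PZ|\cdot\dim J(FP)^n/J(FP)^{n+1}\qquad(n\ge0).\]
So the Loewy layers of $FP$ and $F\wt P$ have the same dimensions, and (i) follows from Jennings' theorem~\cite{Jennings}.
\end{proof}

In particular, if $D$ is a defect group of $B$, then $D/\pcore_p(\cF)$ is determined up to isomorphism, because it is a Sylow $p$-subgroup of $\Out_\cF(P)$.

For principal blocks the augmentation map is available. The second half of the next proof is a modular version of the argument known from Whitcomb's work on integral group rings of metabelian groups.

\begin{Theorem}\label{principal}
Let $p\ge5$. Let $G$ be a $p$-solvable group and $H$ any finite group with $\pcore_{p'}(G)=1=\pcore_{p'}(H)$. If the principal blocks of $FG$ and $FH$ are isomorphic, then $|G|=|H|$ and
\[G/\Phi(\pcore_p(G))\cong H/\Phi(\pcore_p(H)).\]
If $H$ is $p$-solvable too, then it suffices that the principal blocks are Morita equivalent.
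\end{Theorem}
\begin{proof}
The last claim follows from the first and Theorem~\ref{blocks}(iii). Let $P:=\pcore_p(G)$ and $\wt P:=\pcore_p(H)$. A group with a self-centralizing normal $p$-subgroup has only one $p$-block, so $A:=FG$ is the principal block of $G$. We identify it with the principal block of $FH$ and let $U$ be the sum of its simple modules as before. By Lemma~\ref{exists} and Proposition~\ref{primes}(i), $\Ext^*_A(U,U)$ has a prime ideal of degree $\dim U$. By Proposition~\ref{primes}(ii), there is $\wt E\in\cM(H)$ such that $\C_H(\wt E)$ acts on $U$ by scalars. These scalars are $1$, since $U$ contains the trivial $FH$-module. The kernel of $U$ in $H$ is $\pcore_{p'p}(H)=\wt P$ (see \cite[Theorem~6.10]{Navarro}). Hence $\wt E\le\wt P$ and
\[\C_H(\wt P)\le\C_H(\wt E)\le\wt P.\]
So $H$ has only one block, $A=FH$ and $|G|=|H|$.

We apply Theorem~\ref{main} with $Z=\wt Z=1$, replace $H$ by $mHm^{-1}$, and identify $H/\wt P$ with $\overline G:=G/P$ via $\sigma$. Then the image of $h\in H$ in $A/I(P)=F\overline G$ is $\mu(h)\overline h$ for a homomorphism $\mu:H\to F^\times$. Replacing each $h$ by $\mu(h)^{-1}h$, we may assume that $\mu=1$. Now $G$ and $H$ define the same epimorphism $A\to F\overline G$. In particular they define the same augmentation ideal $\fg$ of $A$. Let $\overline\fg$ be the augmentation ideal of $F\overline G$. The exact sequence of left $F\overline G$-modules
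\[0\to I(P)/I(P)\fg\to\fg/I(P)\fg\to\overline\fg\to0\]
is the same for both groups. Put $Y:=P/\Phi(P)$. The map $x\mapsto x-1$ identifies $F\otimes Y$ with the left-hand term. Under $\Ext^1_{F\overline G}(\overline\fg,F\otimes Y)\cong F\otimes\cohom^2(\overline G,Y)$, the sequence corresponds to the class $c$ of the group extension
\[1\to Y\to G/\Phi(P)\to\overline G\to1\]
(see \cite{Gruenberg}). Define $\wt Y$ and $\wt c$ for $H$ in the same way. We have found an isomorphism of $F\overline G$-modules $F\otimes Y\to F\otimes\wt Y$ sending $c$ to $\wt c$.

The isomorphisms with this property form a non-empty variety defined over $\FF_p$. It is a principal homogeneous space for the group of module automorphisms fixing $c$. This group is connected, because it is open in an affine space. By Lang's theorem the variety has a point over $\FF_p$. So there is an isomorphism of $\FF_p\overline G$-modules $Y\to\wt Y$ sending $c$ to $\wt c$, and $G/\Phi(P)\cong H/\Phi(\wt P)$.
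\end{proof}

\begin{Corollary}
Let $k$ be any field of characteristic $p\ge5$. Let $G$ be a $p$-solvable group and $H$ a finite group such that $kG\cong kH$. Then $H$ is $p$-solvable and the following holds:
\begin{enumerate}[(i)]
\item $G/\pcore_{p'p}(G)\cong H/\pcore_{p'p}(H)$;
\item $G$ and $H$ have the same $p$-length;
\item $G/\pcore_{p'}(G)$ and $H/\pcore_{p'}(H)$ have isomorphic Frattini quotients and isomorphic $p$-complements;
\item the Sylow $p$-subgroups of $G$ and $H$ have the same minimal number of generators.
\end{enumerate}
\end{Corollary}
\begin{proof}
We may assume that $k=F$. After twisting with a linear character, the isomorphism preserves the augmentation and hence the principal blocks. These are also the principal blocks of $G/\pcore_{p'}(G)$ and $H/\pcore_{p'}(H)$, so Theorem~\ref{principal} applies to these two groups. The Frattini subgroup of a normal $p$-subgroup lies in the Frattini subgroup of the whole group and in that of every Sylow $p$-subgroup. All claims follow.
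\end{proof}

Theorem~\ref{main} does not require $p$-solvability, and it applies to every group with an admissible subgroup normal in $\pcore_p(G)$. The prime $3$ is excluded at two points: the inequality $3<p$ in Lemma~\ref{commute}, and the Hall--Higman bound in Lemma~\ref{exists}. For $p=2$, Lemma~\ref{classes} would also need a replacement, since its proof uses that $p$ is odd. We do not know the answer to Question~\ref{Q} for these two primes.

\end{document}
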